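\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\rt}{\rightarrow}
\newcommand{\Syz}{\operatorname{Syz}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gau}{\underline{\Gamma}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{para}[theorem]{}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A maximum principle and the AR-quiver]{A maximum principle and the AR-quiver of a Gorenstein surface singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
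\subjclass{Primary 13C14, Secondary 13H10, 16G70}
\keywords{Auslander-Reiten quiver, fundamental module, additive functions, self-dual modules}

\begin{abstract}
Let $A$ be a complete two-dimensional Gorenstein isolated singularity of multiplicity at least three. Puthenpurakal proved that each component of the AR (Auslander-Reiten) quiver of $A$ is a ray along which the multiplicity grows linearly. In particular $A$ has an indecomposable self-dual maximal Cohen-Macaulay module of every rank. We give a short proof of this theorem, including its assertions on periods and Poincar\'e series. A maximum principle shows that the rank is unbounded on each component, and a concavity argument then gives the shape. Neither the Brauer-Thrall theorem nor any classification of diagrams or of singularities is used. The proof works for every residue field and in mixed characteristic.
\end{abstract}

\maketitle

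\section{Introduction}

Let $(A,\m)$ be a complete Gorenstein isolated singularity. The AR-quiver $\Gamma(A)$ has the indecomposable MCM (maximal Cohen-Macaulay) $A$-modules as its vertices, and its arrows record the irreducible maps; see \cite{Y}. We write $\Gamma_0(A)$ for the component of $A$. Removing the vertex $A$ from $\Gamma(A)$ and from $\Gamma_0(A)$ gives the stable quivers $\Gau(A)$ and $\Gau_0(A)$.

The paper \cite{P} studies components and symmetries of $\Gamma(A)$, and culminates in a complete description of the components in dimension two. That description, \cite[Theorem 1.15]{P}, is the subject of this note.

\begin{para}\label{hyp}
Throughout, $(A,\m)$ is a complete Gorenstein isolated singularity with $\dim A=2$ and multiplicity $e(A)\geq 3$, and $k=A/\m$. In \cite{P} it is also assumed that $A$ contains a field and that $k$ is algebraically closed. We need neither assumption.
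\end{para}

A non-free indecomposable MCM module $M$ is \emph{periodic} if $\Syz_c(M)\cong M$ for some $c\geq 1$, and the least such $c$ is its \emph{period}. The \emph{Poincar\'e series} $P_M(z)=\sum_{n\geq 0}\beta_n(M)z^n$ is the generating function of the Betti numbers of $M$. We put $M^*=\Hom_A(M,A)$.

\begin{theorem}[Puthenpurakal]\label{main}
(Hypotheses as in \ref{hyp}.) Every connected component $\C$ of $\Gamma(A)$ has the shape
\[
M_1\leftrightarrows M_2\leftrightarrows M_3\leftrightarrows\cdots\leftrightarrows M_n\leftrightarrows\cdots
\]
and $e(M_n)=n\,e(M_1)$ for each $n\geq1$. Moreover:
\begin{enumerate}[\rm(1)]
\item For $\C=\Gamma_0(A)$ we have $M_1=A$, and $M_n^*\cong M_n$ for each $n$.
\item Suppose that $A$ is not a hypersurface.
\begin{enumerate}[\rm(a)]
\item If one $M_j$ is periodic of period $c$, then so is every $M_n$.
\item If one non-free vertex of $\C$ has a rational Poincar\'e series, then all non-free vertices of $\C$ do, and these series have a common denominator.
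\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
(Hypotheses as in \ref{hyp}.) There is an indecomposable self-dual MCM $A$-module of each rank $n\geq 1$. If $A$ is not a hypersurface, then the components $\Syz_n(\Gau_0(A))$, $n\in\ZZ$, of $\Gau(A)$ are pairwise distinct.
\end{corollary}

\emph{Earlier work.}
The proof in \cite{P} finds $\Gamma_0(A)$ by a case analysis of ranks. Unwanted cases are excluded by the first Brauer-Thrall theorem of Dieterich and Yoshino \cite[6.2]{Y}, together with the fact that $A$ has infinite representation type. Takahashi's theorem on the indecomposability of $\Syz_2(k)$ \cite{Tak} starts the analysis. For the other components \cite{P} appeals to \cite[4.16.2]{Ben}, and part (2) is obtained through a theory of quasi AR-sequences.

The case analysis can be replaced by the classification of graphs with a subadditive function, due to Happel, Preiser and Ringel \cite{HPR}. Auslander and Reiten \cite{AR} found the quivers of rational double points by means of additive functions. This route still needs the Brauer-Thrall theorem, with the Harada-Sai lemma behind it, and the results on Gorenstein rings of finite type in \cite[Chapter 8]{Y}. For cusp singularities the components were also computed explicitly in \cite{DGK}.

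\emph{The present proof.}
We use none of these theorems. Apart from basic AR-theory, we quote only two classical facts on the resolution of $k$, stated in \ref{tate}. The main point concerns the fundamental module $E$ of $A$. If the rank is bounded on $\Gamma_0(A)$, then maximizing $\rank\Syz_1(M)/\rank M$ over this component forces $\Syz_1(E)\cong E$. One differential in the resolution of $k$ shows that this cannot happen when $e(A)\geq 3$.

Some of the ingredients have precedents. Proposition \ref{ray} is a case of the theorem in \cite{HPR}; we prove it directly, without a list of diagrams. The use of $\Ext$ groups to produce subadditive functions goes back to Webb \cite{W}, and the function in Section \ref{sec-other} is of the kind studied in \cite{DPW}. The maximum principle \ref{max} is the familiar one for harmonic functions on a graph. The action of syzygies on $\Gau(A)$ is also the basis of the proof of part (2) in \cite{P}.

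The paper is arranged as follows. Section \ref{sec-prelim} collects the background. Section \ref{sec-ray} shows that a component of unbounded rank is a ray. Unboundedness is proved in Section \ref{sec-other} for the components other than $\Gamma_0(A)$, and in Section \ref{sec-zero} for $\Gamma_0(A)$. Theorem \ref{main} and Corollary \ref{cor} are deduced in Section \ref{sec-proof}.

\section{Some Preliminaries}\label{sec-prelim}

All modules are finitely generated, and we identify a vertex of $\Gamma(A)$ with a module representing it. We write $\mu(M)$ for the minimal number of generators of $M$ and $\ell(M)$ for its length. By Serre's criterion $A$ is a normal domain. An MCM module $M$ is locally free on the punctured spectrum and satisfies
\begin{equation}\label{mu}
\rank M+\rank\Syz_1(M)=\mu(M)\leq e(M)=e(A)\rank M .
\end{equation}

\begin{para}\label{ar}
Let $M$ be a non-free indecomposable MCM module. Since $A$ is Gorenstein of dimension two, $M$ is its own AR-translate. So there is an AR-sequence
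\[
0\rt M\rt E_M\rt M\rt 0 ,
\]
unique up to isomorphism \cite[3.2, 3.11]{Y}. Its class $\xi\in\Ext^1_A(M,M)$ is non-zero, and $g^*\xi=0$ for every map $g\colon X\rt M$ of MCM modules that is not a split epimorphism. These two properties characterize AR-sequences.

At the vertex $A$ the same role is played by the non-split sequence
\begin{equation}\label{fund}
0\rt A\rt E\rt \m\rt 0
\end{equation}
given by a generator of $\Ext^1_A(\m,A)\cong k$. Here $E$ is the \emph{fundamental module}; see \cite{Aus}, \cite{YK} and \cite[Chapter 11]{Y}. We put $E_A=E$.

We recall why this works for any $k$. Applying $\Hom_A(-,A)$ to \eqref{fund} shows that $\Ext^i_A(E,A)=0$ for $i>0$, and gives a non-split sequence $0\rt A\rt E^*\rt\m\rt0$. Hence $E$ is MCM and
\[
E^*\cong E.
\]
For an MCM module $X$ we have $\Ext^1_A(X,A)=0$, so every map $X\rt\m$ lifts to $E$. As \eqref{fund} does not split, no non-zero summand of $E$ maps to zero in $\m$. Thus $E\rt A$ is minimal right almost split, and its dual $A\rt E^*$ is minimal left almost split.
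\end{para}

\begin{para}\label{nbr}
Let $X$ and $M$ be any vertices. Irreducible maps are the components of minimal almost split maps, so the following are equivalent (cf.\ \cite[2.12]{Y}):
\begin{enumerate}[\rm(i)]
\item $X$ is a direct summand of $E_M$;
\item there is an irreducible map $X\rt M$;
\item there is an irreducible map $M\rt X$.
\end{enumerate}
We then call $X$ a \emph{neighbour} of $M$. This relation is symmetric. The multiplicities of the arrows are given by the multiplicities of the summands of the modules $E_M$. For every vertex $M$, including $A$,
\begin{equation}\label{add}
\rank E_M=2\rank M .
\end{equation}
\end{para}

\begin{para}\label{syz}
Syzygies are taken in minimal free resolutions. If $M$ is MCM, then $\Syz_1(M)$ is MCM and has no free summand. The functor $\Syz_1$ is an autoequivalence of the stable category of MCM modules \cite[Chapter 4]{Buc}. In particular it permutes the non-free vertices, so $\Syz_n$ is defined on them for all $n\in\ZZ$.
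\end{para}

The next lemma is standard.

\begin{lemma}\label{shift}
For each non-free vertex $M$ there is an integer $c\geq0$ with
\[
E_{\Syz_1(M)}\cong\Syz_1(E_M)\oplus A^c .
\]
\end{lemma}
\begin{proof}
By \ref{syz} there are isomorphisms $\Ext^1_A(X,M)\cong\Ext^1_A(\Syz_1(X),\Syz_1(M))$, natural in the MCM module $X$. A map to a non-free vertex $N$ is a split epimorphism if and only if it is one in the stable category, because an endomorphism of $N$ factoring through a free module lies in the radical of $\End_A(N)$. So the image of $\xi$ in $\Ext^1_A(\Syz_1(M),\Syz_1(M))$ again has the two properties in \ref{ar}. By the horseshoe lemma, this image is, up to sign, the class of an extension with middle term $\Syz_1(E_M)\oplus A^c$.
\end{proof}

\begin{para}\label{tate}
We use two facts on the minimal resolution of the residue field.
\begin{enumerate}[\rm(1)]
\item If the Betti numbers of $k$ are bounded, then $A$ is a hypersurface; see \cite[8.1.1]{Av}.
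\item (Tate \cite[Theorem 4]{Tate}.) Let $A=Q/(f)$, where $Q$ is regular of dimension three with maximal ideal $\n=(x_1,x_2,x_3)$, and $f=\sum a_ix_i$ with $a_i\in\n$. Then the minimal resolution of $k$ is the DG algebra $F=A\langle X_1,X_2,X_3,T\rangle$. Here the $X_i$ are exterior variables of degree one, $T$ is a divided power variable of degree two, and
\[
\partial X_i=x_i,\qquad \partial T^{(j)}=\Big(\sum a_iX_i\Big)T^{(j-1)} .
\]
\end{enumerate}
\end{para}

\section{Components of unbounded rank}\label{sec-ray}

The shape of a component is decided by the following result.

\begin{proposition}\label{ray}
Let $\C$ be a component of $\Gamma(A)$ on which the rank is unbounded, and let $M_1$ be a vertex of $\C$ of least rank. Then the vertices of $\C$ can be listed as $M_1,M_2,\ldots$ so that, with $M_0=0$,
\[
E_{M_n}\cong M_{n-1}\oplus M_{n+1}\quad\text{and}\quad\rank M_n=n\rank M_1\qquad(n\geq1).
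\]
\end{proposition}
\begin{proof}
Let $X_0,X_1,\ldots,X_t$ be a shortest path between two vertices of $\C$. For $0<i<t$ the modules $X_{i-1}$ and $X_{i+1}$ are non-isomorphic summands of $E_{X_i}$, so \eqref{add} gives
\[
\rank X_{i+1}-\rank X_i\leq\rank X_i-\rank X_{i-1}.
\]
If $X_0$ had no neighbour of larger rank, all these differences would be at most zero, and $\rank X_0$ would bound the rank on $\C$. Therefore every vertex $M$ of $\C$ has a neighbour $M^+$ of larger rank.

Write $E_M=M^+\oplus Y$. Then $\rank Y<\rank M$ by \eqref{add}. If $X$ is an indecomposable summand of $Y$, then $M$ is a summand of $E_X$, so $\rank X\geq\frac12\rank M$. Hence $Y$ is zero or indecomposable.

Put $M_{n+1}=M_n^+$. For $M=M_1$ we have $Y=0$, since $M_1$ has least rank. For $M=M_n$ with $n\geq2$, the vertex $M_{n-1}$ is a neighbour of smaller rank, so $Y\cong M_{n-1}$. This gives the formula for $E_{M_n}$, and the ranks follow from \eqref{add}. The set of the $M_n$ is closed under taking neighbours, so it is all of $\C$.
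\end{proof}

\section{Components not containing $A$}\label{sec-other}

In this section we prove:

\begin{proposition}\label{other}
The rank is unbounded on every component $\C\neq\Gamma_0(A)$.
\end{proposition}

The tool, here and in the next section, is the following observation.

\begin{para}[Maximum principle]\label{max}
Let $\C$ be any component on which the rank is bounded. Let $\phi$ be an integer-valued function on isomorphism classes of MCM modules, additive on direct sums, such that $\phi/\rank$ is bounded above on $\C$. The values of $\phi/\rank$ on $\C$ have bounded denominators, so there is a largest value $\rho$. Call the vertices attaining it \emph{top} vertices. If $M$ is a top vertex, then summing over the summands of $E_M$ gives
\[
\phi(E_M)\leq\rho\rank E_M=2\phi(M).
\]
\emph{Equality holds if and only if every neighbour of $M$ is a top vertex.}
\end{para}

\begin{proof}[Proof of Proposition \ref{other}]
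Fix a vertex $N$ of $\C$. For an MCM module $M$ put $h(M)=\ell(\Ext^1_A(M,N))$, which is finite because $M$ is locally free on the punctured spectrum. Each vertex $M$ of $\C$ is non-free, and its AR-sequence gives an exact sequence
\[
\Ext^1_A(M,N)\rt\Ext^1_A(E_M,N)\rt\Ext^1_A(M,N).
\]
So $h(E_M)\leq2h(M)$. When $M=N$ the first map kills the class of the AR-sequence, and therefore $h(E_N)<2h(N)$.

Suppose that the rank is bounded on $\C$, and apply \ref{max} to $\phi=-h\leq 0$. Since $\phi(E_M)\geq2\phi(M)$ throughout $\C$, equality holds at each top vertex, and all its neighbours are top vertices. As $\C$ is connected, $N$ is a top vertex. Hence $h(E_N)=2h(N)$, a contradiction.
\end{proof}

\section{Structure of $\Gamma_0(A)$}\label{sec-zero}

This section deals with the remaining component.

\begin{proposition}\label{zero}
The rank is unbounded on $\Gamma_0(A)$.
\end{proposition}

We first record three properties of $E$. The last is the only place where $e(A)\geq3$ is used, beyond the fact that $A$ is not regular.

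\begin{lemma}\label{E}
The fundamental module has the following properties.
\begin{enumerate}[\rm(1)]
\item $\mu(E)\geq4$.
\item If $\Syz_c(E)\cong E$ for some $c\geq1$, then $A$ is a hypersurface.
\item $\Syz_1(E)\not\cong E$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Otherwise $L=\Syz_1(E)$ has rank at most one. Restrict \eqref{fund} and $0\rt L\rt A^{\mu(E)}\rt E\rt0$ to the punctured spectrum $U$. They become exact sequences of vector bundles, and $\m$ becomes $\mathcal{O}_U$. Taking determinants shows that $\det(L|_U)\cong\mathcal{O}_U$. So either $L=0$, or $L|_U\cong\mathcal{O}_U$ and then $L\cong A$ because $L$ has depth two. In both cases $\m$ has finite projective dimension, so $A$ is regular. This contradicts \ref{hyp}.

(2) By \eqref{fund}, the modules $\Syz_1(E)$ and $\Syz_1(\m)$ agree up to free summands. Hence
\begin{equation}\label{Ek}
\Syz_i(E)\cong\Syz_{i+1}(k)\qquad(i\geq2).
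\end{equation}
So the Betti numbers of $k$ are bounded, and \ref{tate}(1) applies.

(3) Suppose that $\Syz_1(E)\cong E$. Then $A$ is a hypersurface by (2), and $\Syz_3(k)\cong\Syz_4(k)$ by \eqref{Ek}. We use the notation of \ref{tate}(2). Since $e(A)\geq3$ we have $f\in\n^3$, so we may take all $a_i\in\n^2$.

The module $\Syz_3(k)$ has the minimal presentation $F_4\rt F_3$, which sends the basis element $T^{(2)}$ into $\m^2F_3$. The module $\Syz_4(k)$ has the minimal presentation $F_5\rt F_4$. The basis of $F_5$ consists of the three elements $X_iT^{(2)}$ and $X_1X_2X_3T$, and modulo $\m^2F_4$ their images are
\[
x_1T^{(2)},\quad x_2T^{(2)},\quad x_3T^{(2)},\quad (x_1X_2X_3-x_2X_1X_3+x_3X_1X_2)T .
\]
These are linearly independent in $\m F_4/\m^2F_4$. Thus the induced map
\[
F_{i+1}/\m F_{i+1}\rt\m F_i/\m^2F_i
\]
is injective for $i=4$ but not for $i=3$. This is a contradiction, since isomorphic modules have isomorphic minimal presentations.
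\end{proof}

\begin{proof}[Proof of Proposition \ref{zero}]
Suppose that the rank is bounded on $\Gamma_0(A)$. We apply \ref{max} to
\[
\phi(M)=\rank\Syz_1(M),
\]
which is allowed because $\phi/\rank\leq e(A)$ by \eqref{mu}. By Lemma \ref{E}(1) we have $\phi(E)\geq2=\rank E$. The indecomposable summands of $E$ lie in $\Gamma_0(A)$, so $\rho\geq1$. As $\phi(A)=0$, the vertex $A$ is not a top vertex.

\emph{Claim: if a top vertex $M$ has a neighbour that is not a top vertex, then $\Syz_1(M)$ is a summand of $E$.}

Indeed, $\phi(E_M)<2\phi(M)$ by \ref{max}. On the other hand, \eqref{add} and Lemma \ref{shift} give
\[
2\phi(M)=\rank E_{\Syz_1(M)}=\phi(E_M)+c .
\]
So $c>0$, which says that $A$ is a neighbour of $\Syz_1(M)$. By symmetry $\Syz_1(M)$ is a summand of $E_A=E$. This proves the Claim.

Since $\Gamma_0(A)$ is connected, a vertex $M$ as in the Claim exists, and it satisfies $\phi(M)\leq\rank E=2$. If $\rho>1$, this forces $\rank M=1$ and $\Syz_1(M)\cong E$. Dualizing $0\rt E\rt A^3\rt M\rt0$ then gives a surjection $A^3\rt E^*\cong E$, contrary to Lemma \ref{E}(1). Hence $\rho=1$.

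Now $\phi(E)\geq\rank E$ shows that every indecomposable summand $L$ of $E$ is a top vertex. Each such $L$ has $A$ as a neighbour, so $\Syz_1(L)$ is a summand of $E$ by the Claim. The module $E$ has at most two indecomposable summands, and $\Syz_1$ is injective on non-free vertices. It follows that $\Syz_1(E)\cong E$, contrary to Lemma \ref{E}(3).
\end{proof}

\section{Proof of Theorem \ref{main} and Corollary \ref{cor}}\label{sec-proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{other} and \ref{zero}, Proposition \ref{ray} applies to every component $\C$. It gives the stated shape, with no loops or multiple arrows. Since $e(M)=e(A)\rank M$, it also gives $e(M_n)=n\,e(M_1)$.

(1) The vertex $A$ has least rank, so $M_1=A$, $M_2=E$ and $\rank M_n=n$. The duality $M\mapsto M^*$ preserves ranks and irreducibility of maps, and it fixes $A$. So it maps $\Gamma_0(A)$ to itself. As $\Gamma_0(A)$ has just one vertex of each rank, $M_n^*\cong M_n$.

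(2) List the non-free vertices of $\C$ in order as $N_1,N_2,\ldots$. Thus $N_i=M_i$ if $\C\neq\Gamma_0(A)$, and $N_i=M_{i+1}$ if $\C=\Gamma_0(A)$. These rays are the components of $\Gau(A)$. By \ref{syz} and Lemma \ref{shift}, each $\Syz_n$ is an automorphism of the graph $\Gau(A)$. An isomorphism between two rays preserves the position of each vertex, so
\begin{equation}\label{pos}
\Syz_n(N_i)\text{ is the $i$-th vertex of the ray that starts at }\Syz_n(N_1).
\end{equation}
Also $E$ is not periodic, by Lemma \ref{E}(2).

(a) By \eqref{pos}, the condition $\Syz_n(N_i)\cong N_i$ does not depend on $i$. So if one $N_j$ is periodic of period $c$, then all are. In that case $N_1\not\cong E$, so $\C\neq\Gamma_0(A)$ and $M_i=N_i$ for all $i$.

(b) Since $E$ is not periodic, $\Syz_n(N_1)\cong E$ holds for at most one $n$. For every other $n$ the ray in \eqref{pos} is a full component of $\Gamma(A)$, and hence
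\[
\rank\Syz_n(N_i)=i\rank\Syz_n(N_1).
\]
By \eqref{mu} we have $\beta_n(N_i)=\rank\Syz_n(N_i)+\rank\Syz_{n+1}(N_i)$. So $\beta_n(N_i)=i\beta_n(N_1)$ for all but at most two values of $n$, and $P_{N_i}(z)-iP_{N_1}(z)$ is a polynomial. Consequently, if $q(z)$ is a polynomial such that $q(z)P_{N_j}(z)$ is a polynomial for one $j$, then $q(z)P_{N_i}(z)$ is a polynomial for every $i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The vertices of $\Gamma_0(A)$ give the self-dual modules. If $\Syz_n(\Gau_0(A))=\Syz_m(\Gau_0(A))$ with $n>m$, then comparing first vertices gives $\Syz_{n-m}(E)\cong E$. By Lemma \ref{E}(2), $A$ is then a hypersurface.
\end{proof}

\begin{remark}
The shape of $\Gamma_0(A)$ is left open in \cite[Remark 11.2]{P} when $e(A)=2$ and $A$ has infinite representation type. Suppose, as there, that $A$ is equicharacteristic and $k$ is algebraically closed. Then the Brauer-Thrall theorem \cite[6.2]{Y} says that the rank is unbounded on each component. Proposition \ref{ray} does not use $e(A)\geq3$, so the shape and part (1) of Theorem \ref{main} hold in this case too. This remark is the only place where we use the Brauer-Thrall theorem.
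\end{remark}

\end{document}
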